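# Helical Vortex Lattices in Slowly Rotating Superfluid ³He-A

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lowest energy of periodic vortex structures in superfluid ³He-A at low rotation velocity $\Omega$ in an axial magnetic field. The Ginzburg-Landau gradient energy is used, with no restriction on the unit cell or the symmetry. Among structures that are uniform along the rotation axis, the minimum is $\kappa\Omega\ln(1/\Omega)$ to leading order. We determine $\kappa$ exactly for both continuous and singular vortices. We then prove that none of these structures is the equilibrium state at the lowest $\Omega$: a lattice of helical lines in a twisting $\hat{\bf l}$ field has a strictly smaller coefficient. A lower bound for all three-dimensional structures fixes the equilibrium coefficient to within 2%. The energy gain is small, and the new state is expected only far below the rotation velocities of present experiments.

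---

Rotation forces vorticity into a superfluid, and ³He-A can arrange it in many ways. Karimäki and Thuneberg [1] calculated a phase diagram of six periodic structures by relaxing a set of initial guesses numerically. All six are independent of the coordinate $z$ along the rotation axis. The low-velocity end of the diagram was obtained by extrapolation. There the energy was taken to be $1.37\,\Omega\ln(1/\Omega)$ for continuous vortices and $0.70\,\Omega\ln(1/\Omega)$ for singular ones, following the logarithmic approximation of Volovik and Hakonen [2]. Whether some untried structure has lower energy was left open.

Later calculations have treated rapid rotation [3], low temperatures [4], and the complete core of the singular vortex [5]. They also concern structures that are uniform along $z$. Twisted vortex bundles are known in ³He-B, but as states out of equilibrium [6].

In this paper we prove bounds that cover all periodic structures. They show that straight vortex lines give the best $z$-independent state to leading order. They also show that this state is not the equilibrium one. For every nonzero field and sufficiently small $\Omega$, a lattice of helices has lower energy than all $z$-independent structures, including the six of Ref. [1].

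The problem is formulated in Section I and reduced to two angles in Section II. A single line is solved in Section III, and the lower bound for a lattice is derived in Section IV. Section V contains the results, and Section VI relates them to experiments. The trial states are given in the Appendix.

## I. THE VORTEX PROBLEM

We use the dipole units and the weak-coupling coefficients ($\gamma=3$, $\eta=1$) of Ref. [1]. Both $\boldsymbol\Omega$ and the field ${\bf H}\neq0$ are along $z$. The order parameter, divided by its bulk amplitude, is a complex $3\times3$ matrix $A$. The A-phase matrices $A_{\mu j}=\hat d_\mu(\hat m_j+i\hat n_j)$ form a manifold $\mathcal M$, and $\hat{\bf l}=\hat{\bf m}\times\hat{\bf n}$. With ${\bf D}=\nabla-i\boldsymbol\Omega\times{\bf r}$, the energy density of Ref. [1] can be written

$$f=Q({\bf D}A)+W(A)+\hat{\bf l}\cdot\boldsymbol\Omega ,\tag{1}$$

$$4Q=\sum_{\mu ij}|D_iA_{\mu j}|^2+2\sum_\mu\Big|\sum_jD_jA_{\mu j}\Big|^2,\qquad W=\tfrac12|\hat{\bf d}\times\hat{\bf l}|^2+\tfrac12H^2\hat d_z^2 .\tag{2}$$

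A *structure* is a Lipschitz continuous field that satisfies

$$A({\bf r}+{\bf a}_j)=\exp[i(\vartheta_j+\boldsymbol\Omega\times{\bf a}_j\cdot{\bf r})]\,A({\bf r})\tag{3}$$

for three independent vectors ${\bf a}_j$ and constants $\vartheta_j$. Its energy is the cell average $F=\langle f\rangle$. The cell may contain any number of circulation quanta.

We call a structure *columnar* if $A({\bf r}+u\hat{\bf z})=e^{iku}A({\bf r})$ for all $u$, with a constant $k$. The structures of Ref. [1] are columnar with $k=0$.

The potential $W$ vanishes on the torus $\mathcal T$ of matrices

$$A_{\mu j}=e^{i\theta}\,\hat l_\mu(\hat t_j+i\hat z_j),\qquad \hat{\bf l}=(\cos\alpha,\sin\alpha,0),\qquad \hat{\bf t}=\hat{\bf z}\times\hat{\bf l}.\tag{4}$$

We consider two classes of structures. They are labeled by a number $N$, which will turn out to be the circulation of the optimal line.

*Continuous structures* ($N=2$) have $A\in\mathcal M$ everywhere. We define $h=\min(H,1)$ and $L=\ln(h^2/\Omega)$. Measuring lengths in units of $1/h$ divides $\Omega$, $Q$, $W$, and $F$ by $h^2$. After this rescaling $2W\ge|\hat{\bf d}\times\hat{\bf l}|^2+\hat d_z^2$, and therefore

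$$W\ge c_W\,{\rm dist}(A,\mathcal T)^2\tag{5}$$

with an absolute constant $c_W>0$. The proofs use the rescaled units, in which $L=\ln(1/\Omega)$.

*Unrestricted structures* ($N=1$) may take any matrix value, so that singular cores are allowed. Here $W$ also contains the condensation energy. We assume only that it is continuous, is independent of the overall phase, vanishes on $\mathcal T$, and obeys (5). As in hydrostatic theory, this neglects the minute distortion of the bulk order parameter by the dipole and field energies. We extend $\hat{\bf l}$ in Eq. (1) as $\sum_\mu{\bf A}_\mu^*\times{\bf A}_\mu/2i$ and put $L=\ln(1/\Omega)$.

Throughout, $L$ is large. The letter $C$ denotes constants that are absolute in the first class and depend only on $W$ in the second. We write $e=Q+W$. Because $|A|^2\le C(1+W)$, the last term of Eq. (1) changes $F$ by at most $C\Omega(1+\langle e\rangle)$. This is within the error terms of all bounds below, so it suffices to study $\langle e\rangle$.

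## II. ENERGY OUTSIDE THE CORES

Let $A$ have the form (4), and let ${\bf v}=\nabla\theta-\boldsymbol\Omega\times{\bf r}$. The first sum in $4Q$ equals $2v^2+3|\nabla\alpha|^2$. In the second we have

$$e^{-i\theta}\sum_jD_jA_{\mu j}=\hat t_\mu(\hat{\bf t}\cdot\nabla\alpha+i\partial_z\alpha)+\hat l_\mu(i\,\hat{\bf t}\cdot{\bf v}-v_z-\hat{\bf l}\cdot\nabla\alpha).$$

It follows that

$$Q=f_{5/2}+v_z\,\hat{\bf l}\cdot\nabla\alpha+v_z^2+\tfrac54(\partial_z\alpha)^2,\tag{6}$$

$$f_K=v_\perp^2-\tfrac12(\hat{\bf l}\cdot{\bf v})^2+\tfrac12K|\nabla_\perp\alpha|^2 ,\tag{7}$$

where $\perp$ denotes the $xy$ components. We need two consequences of Eq. (6):

$$Q\ge f_2\quad\text{always},\qquad Q\ge f_{5/2}-|k|\,|\nabla_\perp\alpha|\quad\text{if columnar}.\tag{8}$$

The first follows by minimizing over $v_z$, and the second from $v_z=k$. Thus $K$ will be either $2$ or $5/2$.

A closed loop in $\mathcal T$ has winding numbers $n_\theta$ and $n_\alpha$. It is contractible in $\mathcal M$ only if $n_\theta+n_\alpha$ is even. To see this, lift it to the double cover $S^2\times SO(3)$ of $\mathcal M$ with $\hat{\bf d}=\hat{\bf l}$. The lifted loop is closed, and its orbital triad makes $n_\theta+n_\alpha$ full turns modulo 2.

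## III. A SINGLE VORTEX LINE

In this section ${\bf v}=\nabla\theta$. We use polar coordinates $(r,\phi)$, together with $\tau=\ln r$ and $s=\phi-\alpha$. Subscripts $\tau$ and $\phi$ denote derivatives.

### A. The line parallel to the axis

The density (7) becomes

$$r^2f_K=\tfrac12(\theta_\tau,\theta_\phi)\,{\sf M}\,(\theta_\tau,\theta_\phi)^T+\tfrac12K[s_\tau^2+(1-s_\phi)^2],$$

$${\sf M}=\begin{pmatrix}1+\sin^2s&\sin s\cos s\\ \sin s\cos s&\rho\end{pmatrix},\qquad \rho=1+\cos^2s .$$

The eigenvalues of ${\sf M}$ are 1 and 2. Let $\langle\cdot\rangle_s$ be the average over $s$. For real $J$ and $c\ge J^2/K$ we define

$$w(s)=\Big(c-\frac{J^2}{K\rho}\Big)^{1/2},\qquad \Phi(c,J)=NJ+K\langle w\rangle_s-\tfrac12K(c+1),$$

$$\kappa_N(K)=\frac1N\max_{c,J}\Phi .\tag{9}$$

The maximum exists because $\Phi\to-\infty$ as $c\to\infty$. It is not on the boundary $c=J^2/K$, where $\partial_c\Phi=\frac12K(\langle1/w\rangle_s-1)$ diverges to $+\infty$. We fix $c$ and $J$ at the maximum. They satisfy

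$$\langle1/w\rangle_s=1,\qquad J\langle1/(\rho w)\rangle_s=N,\tag{10}$$

so $J>0$. From $2w\le1+w^2$ and $\langle1/\rho\rangle_s=1/\sqrt2$ we get $\Phi\le NJ-J^2/(2\sqrt2)$, and hence

$$\kappa_N(K)\le N/\sqrt2 .\tag{11}$$

The *profile* of the line is defined by

$$s_0'=w(s_0),\qquad\theta_0'=J/\rho(s_0),\qquad s_0(0)=\theta_0(0)=0,\qquad\alpha_0=\phi-s_0 ,\tag{12}$$

where a prime means $d/d\phi$. By Eq. (10) its winding numbers are $(n_\theta,n_\alpha)=(N,0)$.

We now show that no dependence on $r$ can improve this profile. The method is to complete the energy to a square by adding total derivatives. Venkatraman [7] used such a calibration for a single director field. Here there are two coupled fields, and a Jacobian term is needed in addition.

**Lemma.** *Let $\theta$ and $\alpha$ be Lipschitz angles on an annulus whose radii have the ratio $e^T$. If $N=2$, assume that $n_\theta+n_\alpha$ is even. Then for $K=2$ and $K=5/2$*

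$$\int f_K\,d^2r\ge2\pi\kappa_N(K)\,|n_\theta|\,T-C .\tag{13}$$

*Proof.* We first take $(n_\theta,n_\alpha)=(N,0)$. Put

$${\bf P}=(\theta_\tau,\ \theta_\phi-J/\rho),\qquad{\bf S}=(s_\tau,\ s_\phi-w),\qquad g(s)=\frac{J\sin s\cos s}{\rho w}.$$

Expanding the squares and using $J^2/\rho+Kw^2=Kc$ gives the identity

$$r^2f_K=\mathcal R+J\theta_\phi+K(w-1)s_\phi-\tfrac12K(c-1)+g\,(\theta_\tau s_\phi-\theta_\phi s_\tau)+\frac{Jg}{\rho}s_\tau ,\tag{14}$$

$$\mathcal R=\tfrac12{\bf P}\cdot{\sf M}{\bf P}+\tfrac12K|{\bf S}|^2-g\,(P_1S_2-P_2S_1).$$

Since $c\ge J^2/K$, we have $w^2\ge J^2\cos^2s/(K\rho)$. This implies $g^2\le K\sin^2s/\rho\le K$, and therefore

$$\mathcal R\ge\tfrac12|{\bf P}|^2+\tfrac12K|{\bf S}|^2-\sqrt K\,|{\bf P}||{\bf S}|\ge0 .$$

The functions $g$ and $Jg/\rho$ are odd and periodic, so they have periodic primitives $G$ and $G_1$. The Jacobian term in Eq. (14) equals $\partial_\phi(G\theta_\tau)-\partial_\tau(G\theta_\phi)$. Around a circle, $\theta$ increases by $2\pi N$ and $s$ by $2\pi$. Integration over $\phi$ thus gives

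$$E(\tau)\equiv\oint r^2f_K\,d\phi\ \ge\ 2\pi N\kappa_N(K)+\frac{dZ}{d\tau},\qquad Z=\oint(G_1-G\theta_\phi)\,d\phi .\tag{15}$$

For Lipschitz fields the partial integration is justified by smooth approximation.

The function $Z(\tau)$ is continuous, and $|Z|\le C+C\sqrt E$. Let $\tau_1$ and $\tau_2$ be the infimum and supremum of the set where $E\le2\pi N\kappa_N(K)$. If this set is empty there is nothing to prove. Otherwise $|Z|\le C$ at both points, and we integrate (15) between them. Outside that interval $E$ exceeds $2\pi N\kappa_N(K)$. This proves (13). The case $(-N,0)$ follows by $\theta\to-\theta$.

For the remaining windings we use $2r^2f_K\ge\theta_\phi^2+K\alpha_\phi^2$, which gives $E\ge\pi(n_\theta^2+Kn_\alpha^2)$. By (11) it suffices to check that

$$n_\theta^2+Kn_\alpha^2\ge\sqrt2\,N|n_\theta| .$$

This is clear if $n_\theta=0$ or $|n_\theta|>N$. In all other allowed cases $n_\alpha\ne0$, and the inequality follows from $3>2\sqrt2$ for $|n_\theta|=1$ and from $6>4\sqrt2$ for $|n_\theta|=2$. ∎

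The profile (12) has ${\bf P}={\bf S}=0$ and constant $Z$. It therefore has exactly $E=2\pi N\kappa_N(K)$.

### B. The tilted line

From now on the profile is the one for $K=5/2$, and $\kappa_N$ without an argument means $\kappa_N(5/2)$. The average of $\alpha_0$ is zero, so $\hat{\bf l}$ points along $\hat{\bf x}$ on average.

We tilt the line toward this direction by centering the profile at $x=pz$, $y=0$ in each horizontal plane. Then $\partial_z=(p\sin\phi/r)\partial_\phi$ and $\hat{\bf l}\cdot\nabla\alpha=-\alpha_0'\sin s_0/r$. Equation (6) gives

$$\oint r^2Q\,d\phi=2\pi N\kappa_N-pI_1+p^2I_2,\tag{16}$$

$$I_1=\oint\sin\phi\,\sin s_0\;\theta_0'\alpha_0'\,d\phi,\qquad I_2=\oint\sin^2\phi\,\big(\theta_0'^2+\tfrac54\alpha_0'^2\big)\,d\phi .$$

The essential point is that $I_1>0$. The function $s_0$ is odd and obeys $s_0(\phi+\pi)=s_0(\phi)+\pi$, so $s_0(\pi/2)=\pi/2$. Hence

$$I_1=4J\int_0^{\pi/2}U\alpha_0'\,d\phi,\qquad U=\frac{\sin\phi\,\sin s_0}{\rho(s_0)} .$$

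On this interval $\rho(s_0)$ decreases strictly. Both $U$ and $\alpha_0'=1-w(s_0)$ are therefore strictly increasing. The integral of $\alpha_0'$ over the interval vanishes, so $\alpha_0'$ has a single zero $\phi_*$. It follows that

$$I_1=4J\int_0^{\pi/2}[U-U(\phi_*)]\,\alpha_0'\,d\phi>0 .$$

The minimum of (16) is reached at the tilt $p_N$ and equals $2\pi N(\kappa_N-\delta_N)$, where

$$p_N=\frac{I_1}{2I_2}>0,\qquad\delta_N=\frac{I_1^2}{8\pi NI_2}>0 .\tag{17}$$

The linear term would be absent if $\hat{\bf l}$ were uniform. It arises because the circulating flow bends $\hat{\bf l}$ at all distances, and the bending couples to the axial flow of a tilted line.

## IV. LOWER BOUND FOR A LATTICE

We prove that

$$\langle e\rangle\ge\kappa\,\Omega\,(L-C\sqrt L),\tag{18}$$

where $\kappa=\kappa_N(5/2)$ for columnar structures and $\kappa=\kappa_N(2)$ for arbitrary ones.

We may assume $\langle e\rangle\le2\Omega L$. In the columnar case this gives $k^2\le C\Omega L$, because $e\ge k^2|A|^2/4$ and $|A|^2\ge1-W/c_W$.

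### A. Projection on the torus

A small $W$ does not imply that the gradients normal to $\mathcal T$ are small. We therefore smooth $A$ over the length $\lambda=L$. Let $\zeta({\bf y})=\lambda^{-3}\zeta_1({\bf y}/\lambda)$, where $\zeta_1\ge0$ is smooth, has unit integral, and is supported in the unit ball. For a given ${\bf r}$ define

$$B({\bf y})=e^{i\boldsymbol\Omega\times{\bf r}\cdot{\bf y}}A({\bf r}-{\bf y}),\qquad\bar A({\bf r})=\int\zeta B\,d^3y .$$

Differentiation gives $|\nabla B|^2\le C[e({\bf r}-{\bf y})+\Omega^2\lambda^2]$ for $|{\bf y}|\le\lambda$. It also gives two expressions for the gradient of $\bar A$:

$${\bf D}\bar A=\int\zeta\,\big[e^{i\boldsymbol\Omega\times{\bf r}\cdot{\bf y}}({\bf D}A)({\bf r}-{\bf y})-2i(\boldsymbol\Omega\times{\bf y})B\big]\,d^3y=\int\big[\nabla\zeta-i\zeta\,\boldsymbol\Omega\times{\bf y}\big]B\,d^3y .\tag{19}$$

Let $e_\lambda({\bf r})$ be the sum of three terms: the mean of $e$ over the ball of radius $\lambda$ about ${\bf r}$, its mean over the horizontal disk of the same radius, and $\Omega^2\lambda^2$. We call ${\bf r}$ *good* if $e_\lambda<\lambda^{-4}$ and *bad* otherwise.

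Consider a good point. The Poincaré inequality and (5) give

$${\rm dist}(\bar A,\mathcal T)^2\le C\lambda^2e_\lambda\le C\lambda^{-2}.$$

Thus $\bar A$ has a unique nearest point $A_{\mathcal T}$ on $\mathcal T$, and the mean of $|B-A_{\mathcal T}|^2$ over the ball is at most $C\lambda^2e_\lambda$.

Let $\Pi$ be the projection on the normal space of $\mathcal T$ at $A_{\mathcal T}$. Since $\mathcal T$ is smooth and compact,

$$|\Pi(B-A_{\mathcal T})|\le C\,{\rm dist}(B,\mathcal T)+C|B-A_{\mathcal T}|^2 .$$

We insert this in the second form of Eq. (19) and use $\int\nabla\zeta=0$. The result is

$$|\Pi\,{\bf D}\bar A|\le\frac C\lambda\big(\sqrt{e_\lambda}+\lambda^2e_\lambda\big)+C\Omega\lambda\le\frac C\lambda\sqrt{e_\lambda}+C\Omega\lambda .$$

The nearest-point map commutes with phase factors, and its derivative at $\bar A$ is $1-\Pi+O(1/\lambda)$. Also $|{\bf D}\bar A|\le C\sqrt{e_\lambda}$. Hence $|{\bf D}A_{\mathcal T}-{\bf D}\bar A|$ obeys the same bound as $|\Pi\,{\bf D}\bar A|$.

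The form $Q$ is positive and has constant coefficients. Jensen's inequality in the first form of Eq. (19) therefore gives $Q({\bf D}\bar A)^{1/2}\le(\zeta*e)^{1/2}+C\Omega\lambda$. Combining these estimates, we have at all good points

$$Q({\bf D}A_{\mathcal T})\le\tilde e\equiv\zeta*e+C\lambda^{-1}e_{2\lambda}+C\Omega^2\lambda^3 .\tag{20}$$

The construction has four further properties.

(a) The new density has $\langle\tilde e\rangle\le\langle e\rangle+C\Omega$.

(b) The integral of $\tilde e$ over the horizontal disk of radius $\lambda$ about a bad point is at least $1/(C\lambda^3)$. The reason is that $e_{2\lambda}\ge\lambda^{-4}/8$ on that disk.

(c) If $A$ is columnar, so is $A_{\mathcal T}$, with the same $k$.

(d) If $A$ is a continuous structure, then $A_{\mathcal T}$ has even $n_\theta+n_\alpha$ on every horizontal circle of good points.

To prove (d), average $B$ over a horizontal disk whose radius increases from $0$ to $\lambda$. By the two-dimensional Poincaré inequality, the average stays within $C\lambda\sqrt{e_\lambda}\le C/\lambda$ of $\mathcal M$. By the trace inequality, its final value is within $C/\lambda$ of $\bar A$, and so of $A_{\mathcal T}$. We join it to $A_{\mathcal T}$ by a straight segment and project the whole path on $\mathcal M$. This deforms the loop of $A$, which is contractible, into the loop of $A_{\mathcal T}$. The parity rule of Section II then applies.

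### B. Growth of disks

We use the construction of Sandier and Jerrard [8], in the form given in Ref. [9].

> A finite family of disks can be covered by disjoint closed disks with no larger sum of radii. Disjoint disks can be evolved in a time $t$ so that they stay disjoint, their union increases, and the sum of radii is proportional to $e^t$. Each disk dilates about its center at this rate, except at finitely many times when disks merge.

The history of $n$ initial disks consequently contains fewer than $2n$ annuli of pure dilation, and these do not overlap. Each annulus loses a constant in (13), so their number must be controlled. For this we first remove the disks without winding, as is done in related problems [10].

Let $\mathcal D$ be a horizontal disk of radius $\ell=L^2\Omega^{-1/2}$. We claim that

$$\mathcal E\equiv\int_{\mathcal D}\tilde e\,d^2r\ge\pi\kappa L^4(L-C\sqrt L).\tag{21}$$

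Averaging over the position of $\mathcal D$ and using (a) then gives (18). By (11) we may assume $\mathcal E\le5L^5$.

*First stage.* Let $\mathcal D'$ be the concentric disk of radius $\ell-\lambda$. By (b), a maximal disjoint family of disks of radius $\lambda$ centered at its bad points has at most $CL^8$ members. Doubling their radii covers all those points. We can thus cover them by disjoint disks whose radii add up to $L^{10}$.

We let these disks grow for the time $\sqrt L$. The sum of radii stays below $R_1=L^{10}e^{\sqrt L}$. The swept annuli do not overlap, so at some time

$$\sum_ir_i\oint_i\tilde e\,dl\le\mathcal E/\sqrt L\le5L^{9/2}.\tag{22}$$

Here $r_i$ are the radii, and the sum is over the disks contained in $\mathcal D'$. We stop the growth at that time.

On each of these circles we use the gauge centered at its center. Equations (8) and (20) give

$$r_i\oint_i\big(|\nabla_\perp\theta|^2+|\nabla_\perp\alpha|^2\big)\,dl\le Cr_i\oint_i\tilde e\,dl+C\Omega^2r_i^4 .\tag{23}$$

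Call a disk *charged* if $(n_\theta,n_\alpha)\neq(0,0)$ on its boundary. The left side of (23) is then at least $2\pi$. Since $\Omega R_1^2\to0$, there are at most $CL^{9/2}$ charged disks.

In an uncharged disk both angles are single valued on the boundary. We extend them inward, linearly in the radius, to their mean values at the center. There we redefine $\tilde e$ as the density $f_{5/2}$ of the extension. Its integral is bounded by a constant times the right side of (23), so $\mathcal E$ increases by at most $CL^{9/2}$. The angles are now defined in the concentric disk of radius $\ell(1-1/L)$, except in the charged disks.

*Second stage.* We let only the charged disks grow, for the time

$$T=\ln(R_2/R_1)=\tfrac12L-\sqrt L-13\ln L,\qquad R_2=\Omega^{-1/2}L^{-3}.$$

The final sum of radii is at most $R_2\ll\ell/L$. By the mean value theorem there is a circle $\Gamma$, concentric with $\mathcal D$, with three properties:

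- its radius $\ell_\Gamma$ lies between $\ell(1-2/L)$ and $\ell(1-1/L)$;
- it meets no final disk;
- $\oint_\Gamma v_\perp^2\,dl\le CL^6/\ell$.

The last property gives $|\oint_\Gamma{\bf v}\cdot d{\bf l}|\le CL^3$. The winding of $\theta$ on $\Gamma$ is therefore

$$n_\Gamma=\Omega\ell_\Gamma^2+\frac1{2\pi}\oint_\Gamma{\bf v}\cdot d{\bf l}\ge L^4-CL^3 .\tag{24}$$

Consider the second-stage annuli inside $\Gamma$. There are at most $CL^{9/2}$ of them, and their total area is at most $\pi R_2^2$. In each one we use the gauge centered at its center, replace ${\bf v}_\perp$ by $\nabla_\perp\theta$, and drop the term with $k$ in (8). By the Cauchy-Schwarz inequality the total error is at most

$$C(\Omega R_2+|k|)\,R_2\,L^{5/2}+C\Omega^2R_2^4\le C .$$

Here $k$ is absent in the general case, where the first bound in (8) is used.

The windings of each annulus are sums of those of charged disks. By (d), the Lemma applies to every annulus. At each time the numbers $n_\theta$ of the disks inside $\Gamma$ add up to $n_\Gamma$. Summing (13), we obtain

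$$\mathcal E+CL^{9/2}\ge2\pi\kappa\,n_\Gamma T .$$

Together with (24) this proves (21), and hence (18). ∎

## V. RESULTS

We return to dipole units. Recall that $L=\ln[\min(H,1)^2/\Omega]$ for continuous structures ($N=2$) and $L=\ln(1/\Omega)$ for unrestricted ones ($N=1$). The coefficients are defined in Eqs. (9) and (17).

**Theorem.** *In each class there are constants $C$ and $L_0$ such that the following holds for $L\ge L_0$.*

*(i) The infimum $F_{\rm col}$ of the energy over all columnar structures satisfies*

$$\kappa_N\Omega\,(L-C\sqrt L)\le F_{\rm col}\le\Omega\,(\kappa_NL+C).$$

*(ii) There is a periodic lattice of helical lines with*

$$F\le\Omega\,[(\kappa_N-\delta_N)L+C],\qquad\delta_N>0 .$$

*(iii) Every periodic structure has $F\ge\kappa_N(2)\,\Omega\,(L-C\sqrt L)$.*

*In particular, the helical lattice has lower energy than every columnar structure of its class once $L$ is large enough. For continuous structures all constants are independent of $H$.*

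The lower bounds are Eq. (18). The upper bounds are attained by the trial states in the Appendix, where we also show that

$$1.35<\kappa_2(2),\qquad\kappa_2<1.372,\qquad0.699<\kappa_1(2),\qquad\kappa_1<0.708 .\tag{25}$$

We comment on the three parts in turn.

(i) The columnar optimum is reached, to leading order, by separate lines with $N$ quanta. In the continuous class these are of the type of the locked vortex 2 or the continuous unlocked vortex of Ref. [1]. In the unrestricted class they are singular vortices. No arrangement of sheets or clusters does better at this order, however large its cell. The values (25) agree with the coefficients 1.37 and 0.70 of Refs. [1,2].

(ii) The lines cannot all tilt in one fixed direction, because the mean vorticity must be parallel to $\boldsymbol\Omega$. In the new state the direction of the tilt turns with $z$, and $\hat{\bf l}$ turns with it. Each line is a helix of radius $p_Na$ and pitch $2\pi a$, where $a$ is the lattice constant.

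The twist of $\hat{\bf l}$ and the counterflow due to the displaced lines both cost an energy density of order $a^{-2}\sim\Omega$. The gain from the tilt has an additional factor $L$, and it eventually dominates. A similar balance between twist and screening currents produces the spiral state of ferromagnetic superconductors [11].

Thus the columnar coefficients are not the true limiting ones. Among continuous structures, the locked vortex 2 does not stay absolutely stable down to $\Omega\to0$, contrary to the expectation in Ref. [1]. The same holds for the continuous unlocked vortex and, in the unrestricted class, for the straight singular vortex. For continuous structures, the columnar states are excluded from an entire region $\Omega<{\rm const}\times\min(H,1)^2$ of the phase diagram.

(iii) For the infimum of $F$ over all structures, every limiting value of $F/\Omega L$ lies between $\kappa_N(2)$ and $\kappa_N-\delta_N$. By (25), no three-dimensional structure can improve on the helical lattice by as much as 2% at leading order.

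## VI. COMPARISON WITH EXPERIMENTS

The theorem is asymptotic and does not locate the transition. This section contains estimates only, and they are not used in the proofs.

To lowest order in $N^2/K$, the profile is

$$\theta_0'=\frac{\sqrt2N}{\rho(\phi)},\qquad\alpha_0'=\frac{N^2}{K}\Big[\frac1{\rho(\phi)}-\frac1{\sqrt2}\Big].$$

Let $V=3/(4\sqrt2)-1/2\approx0.030$ be the variance of $1/\rho$. Equation (17) then gives

$$p_N\approx\frac{2VN}{K},\qquad\delta_N\approx\frac{2\sqrt2\,V^2N^3}{K^2}.$$

For $K=5/2$ the tilt is about $3^\circ$ for the continuous vortex and half of that for the singular one. The gains are $\delta_2\approx3\times10^{-3}$ and $\delta_1\approx4\times10^{-4}$.

If the nonlogarithmic costs are of order $\Omega$ with coefficients near unity, the transition requires $L\gtrsim1/\delta_N$. Experiments have $L\lesssim10$. We therefore predict no change in the measured part of the phase diagram. The helical lattice concerns the slow-rotation limit of the unbounded liquid.

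## VII. CONCLUSION

We have determined the leading energy of the best $z$-independent vortex structure in slowly rotating ³He-A, without relying on initial guesses. We have also shown that the energy is lowered at logarithmic order by breaking the translation symmetry along the rotation axis. This holds for both continuous and singular vortices in any nonzero axial field.

We have not shown that the helical lattice is itself the minimum, and the exact three-dimensional coefficient is known only within the interval found above. The terms of order $\Omega$, which select the core and the lattice shape, remain to be calculated. The same is true of the corresponding problem at lower temperatures, where the gradient coefficients are different.

## APPENDIX

### 1. Trial states

Take a square lattice with constant $a=(\pi N/\Omega)^{1/2}$ in a plane with coordinate ${\bf y}$. Let $\psi$ be a periodic solution of

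$$\nabla^2\psi=2\pi N\sum_{\rm lattice}\delta-2\Omega,$$

and define the phase $\Theta$ by $\nabla\Theta=\boldsymbol\Omega\times{\bf y}+\hat{\bf z}\times\nabla\psi$. Then $e^{i\Theta}$ obeys Eq. (3) in the plane. By scaling, $\Theta$ can be taken as a fixed function of ${\bf y}/a$. The difference $\Theta-N\phi$ is smooth near the origin.

Let $\omega=z/a$, and let $\chi(r/a)$ be a smooth cutoff that equals 1 for $r<a/4$ and 0 for $r>a/3$. In the cell around the origin, for $r=|{\bf y}|\ge1$, we define $\tilde A({\bf y},z)$ by Eq. (4) with

$$\alpha=\omega+\chi\,\alpha_0(\phi-\omega),\qquad\theta=\Theta+\chi\,[\theta_0(\phi-\omega)+N\omega-\Theta].$$

The expression in square brackets is single valued. For $r<1$ we put

$$\tilde A=e^{iN\omega}\,{\sf R}\,A_c({\sf R}^{-1}{\bf y})\,{\sf R}^T .$$

Here ${\sf R}$ is the rotation by $\omega$ about $z$, and $A_c$ is a fixed Lipschitz core with boundary values $(\theta_0,\alpha_0)$. The other cells follow from Eq. (3).

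For $N=1$, the core is the boundary value multiplied by $r$. For $N=2$, we interpolate the angles linearly from $(\theta_0,\alpha_0)$ at $r=1$ to $(2\phi,0)$ at $r=1/2$. Inside we use the Anderson-Toulouse texture [1,12] with $\beta=2\pi r$:

$$\hat{\bf m}+i\hat{\bf n}=e^{i\phi}\big[\hat{\bf x}\sin\beta+\cos\beta\,(\hat{\bf z}\sin\phi-\hat{\bf y}\cos\phi)+i(\hat{\bf y}\sin\phi+\hat{\bf z}\cos\phi)\big].$$

This is constant at $r=0$ and equals $e^{2i\phi}(\hat{\bf y}+i\hat{\bf z})$ at $r=1/2$. We choose $\hat{\bf d}=\hat{\bf l}$ there if $H\le1$, and $\hat{\bf d}=\hat{\bf x}$ if $H>1$. In both cases the rescaled $W$ is at most $1/2$.

Finally we displace each layer by ${\bf X}(z)=pa(\sin\omega,-\cos\omega,0)$ and set

$$A({\bf r})=e^{-i\boldsymbol\Omega\times{\bf X}\cdot{\bf r}}\,\tilde A({\bf r}_\perp-{\bf X},z).$$

This field has the period $2\pi a$ in $z$. It obeys Eq. (3) in the horizontal directions because $\boldsymbol\Omega\times{\bf X}\cdot{\bf a}_j=-\boldsymbol\Omega\times{\bf a}_j\cdot{\bf X}$. The tilt ${\bf X}'=p(\cos\omega,\sin\omega,0)$ is along the mean direction of $\hat{\bf l}$ in each layer.

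Write ${\bf D}_y=\nabla_y-i\boldsymbol\Omega\times{\bf y}$. Apart from the common phase factor, the derivatives are

$${\bf D}_\perp A=({\bf D}_y-2i\,\boldsymbol\Omega\times{\bf X})\tilde A,\qquad\partial_zA=\big(\partial_z-{\bf X}'\cdot{\bf D}_y-i\,\boldsymbol\Omega\times{\bf X}'\cdot{\bf X}\big)\tilde A .$$

The quantities $\partial_z\tilde A$, $\Omega X$, and $\Omega r$ are all $O(1/a)$ in the cell.

For $1<r<a/4$, the derivatives therefore equal those of the tilted line of Section III B, rotated by $\omega$, up to $O(1/a)$. The resulting error in $Q$ is $O(1/ra)$, whose integral is $O(1)$. For $r>a/4$ we have $Q=O(a^{-2})$, and in the core $e=O(1)$. Outside the core $W=0$. Equation (16) thus gives

$$a^2\langle e\rangle=(2\pi N\kappa_N-pI_1+p^2I_2)\ln a+O(1).$$

We insert $a^2=\pi N/\Omega$ and $\ln a=L/2+O(1)$. The choice $p=p_N$ proves part (ii) of the theorem. The same construction with $p=0$ and $\omega\equiv0$ is columnar and proves the upper bound in part (i).

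### 2. Bounds on the coefficients

The variable $x=1/\rho$ lies in $[\frac12,1]$ and has the moments $\langle x\rangle_s=1/\sqrt2$ and $\langle x^2\rangle_s=3/(4\sqrt2)$.

For any $Y(s)>0$ with $\langle Y\rangle_s=1$, the inequality $2w\le Yw^2+1/Y$ gives

$$\Phi\le\frac{N^2}{2\langle xY\rangle_s}+\frac K2\big(\langle1/Y\rangle_s-1\big).$$

With $Y=\sqrt2\,x$ we find $\kappa_2\le\frac43+\frac58\big(\frac3{2\sqrt2}-1\big)<1.372$. The upper bound on $\kappa_1$ is Eq. (11).

For the lower bounds, regard $w$ as a function of $x$. Its third derivative is negative. It therefore lies above the quadratic polynomial that agrees with it at $x=1$ and is tangent to it at $x_1=(1+\sqrt2)/4$. Since $\langle(x-x_1)(1-x)\rangle_s=0$, averaging this polynomial gives

$$\langle w\rangle_s\ge b\,w|_{x=1}+(1-b)\,w|_{x=x_1},\qquad b=\frac{2\sqrt2-1}{7}.$$

Now take $K=2$.

- For $N=2$, the point $(c,J)=(3.70,\,2.58)$ gives $\langle w\rangle_s>1.12005$ and $\Phi>2.7001$.
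- For $N=1$, the point $(c,J)=(1.70,\,1.39)$ gives $\langle w\rangle_s>1.00455$ and $\Phi>0.6991$.

This completes the proof of (25).
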